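# Nonlocal symmetries of the variable coefficient KdV equation and the limits of its pole-free exact solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localized nonlocal symmetry of the variable coefficient Korteweg–de Vries (KdV) equation produces new exact solutions from known ones. This paper determines which solutions are reached by repeating it from constant seeds, without creating poles, and passing to the limit. A smooth solution on a space-time rectangle is such a limit if and only if it is a limit of bounded global solutions, and if and only if its pseudo-potential system has a pair of Herglotz solutions. No uniform bound is imposed on the approximating solutions. These limits have the unique continuation property and form a nowhere dense set. At a fixed spectral value, an iterate of a bounded seed is such a limit only if it has no pole on the whole line.

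## 1. Introduction

Nonlocal symmetries extend Lie's method by allowing a symmetry to depend on pseudo-potentials. Galas [2] used them to generate solutions, and Guthrie and Hickman [3] found infinite families of them for the KdV equation. Their localization gives soliton–cnoidal waves [4] and multiple finite transformations [5]. Recent developments are in [6,7].

Xin, Liu and Zhang [1] applied this method to the variable coefficient KdV equation. They obtained a finite transformation, observed that it can be repeated, and constructed interaction solutions. This leaves the question of how large a class of solutions the method reaches.

The closest earlier answer is due to Lundina and Marchenko [8,9], who described the closure of the multi-solitons when both the background and a bound on the amplitudes are fixed. Kotani [10] and Kong, Kotani and Zhang [11] construct global solutions from Weyl functions that satisfy asymptotic and moment conditions. For the linear equation $u_t=u_{xxx}$, Malgrange's theorem [12] implies that every local solution is a limit of bounded global ones.

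Here both restrictions of [8,9] are removed, and the solution to be approximated is given only locally. Theorem 3 characterizes the resulting closure. It contains every bounded global solution, yet it is nowhere dense, so the analogue of Malgrange's theorem is false. Theorem 1 gives unique continuation in this closure, a property known for classes of global solutions [13,14]. Theorem 2 decides which iterates of the transformation of [1] belong to it. To our knowledge, these three results are new.

Sec. 2 introduces the symmetry and Weyl pairs. Sec. 3 treats the finite transformation and its iteration. Sec. 4 constructs the approximating exact solutions, and Sec. 5 gives a summary.

## 2. Nonlocal symmetries and Weyl pairs

The equation and its pseudo-potential are
$$u_t=u_{xxx}+6uu_x+G(t)u_x,\tag{1}$$
$$\chi_{xx}=-(u+\lambda)\chi,\qquad \chi_t=(G+2u-4\lambda)\chi_x-u_x\chi,\tag{2}$$
with $G$ smooth. Each solution of (2) gives the nonlocal symmetry $\sigma=\chi\chi_x$. The case $\lambda=0$ is that of [1], and other real values follow from $u\to u+\lambda$, $G\to G-6\lambda$.

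Replacing $x$ by $x+\int G\,dt$ removes $G$ from (1) and (2). We use this moving coordinate and put $G=0$.

Let $\Omega=I'\times I$ be an open rectangle, possibly unbounded. The origin may be placed at any of its points. Solutions $u$ are real and smooth. A solution is **regular** if it is defined on the strip $\mathbb R\times I$ and $u,u_x,u_{xx}$ are bounded for $t$ in each compact subinterval. Multi-solitons and pole-free solitons on cnoidal backgrounds are regular.

Let $\Phi(x,t,\lambda)$ be the fundamental matrix of (2) for $\vec\chi=(\chi,\chi_x)^T$, equal to the identity at the origin. It is entire in $\lambda$ of order at most 2, real for real $\lambda$, and unimodular. A matrix acts on $m=\chi_x/\chi$ by
$$A\cdot m=\frac{A_{21}+A_{22}m}{A_{11}+A_{12}m}.$$
A Herglotz function is holomorphic with positive imaginary part in the upper half-plane $\mathbb C_+$. It has a representing measure and is $O((1+|\lambda|^2)/\operatorname{Im}\lambda)$.

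**Definition.** A **Weyl pair** of $u$ consists of two functions $m_\pm(x,t,\lambda)=\Phi(x,t,\lambda)\cdot m_\pm(0,0,\lambda)$ such that $m_+$ and $-m_-$ are Herglotz at every point of $\Omega$.

The reflection $(x,t)\to(-x,-t)$ exchanges $m_+$ and $-m_-$, so it is usually enough to treat $m_+$.

Put $\lambda=-z^2$ and $\theta=zx+4z^3t$, with $\operatorname{Re}z<0<\operatorname{Im}z$ when $\lambda\in\mathbb C_+$. The conservation laws of KdV [15] give a formal solution
$$e^\theta(1+w_1z^{-1}+w_2z^{-2}+\cdots)$$
of (2), with real smooth coefficients and $w_{1x}=-u/2$. Let $\hat\psi(z)$ be its truncation at $z^{-n}$, and set
$$\hat\mu=\hat\psi_x/\hat\psi,\qquad \hat X=\big[\vec{\hat\psi}(z),\vec{\hat\psi}(-z)\big].$$
We call a quantity **negligible** if it is $O(|z|^{-N})$, where $N\to\infty$ as $n\to\infty$. The number $n$ is fixed and large.

**Lemma 1.** *Let $K\subset\Omega$ be a compact rectangle and $P\in K$. Suppose that $\operatorname{Re}\theta(P)$ exceeds $\min_K\operatorname{Re}\theta$ by at most a fixed constant. If $\psi$ solves (2) and has the Cauchy data of $\hat\psi$ at $P$, then $e^{-\theta}(\vec\psi-\vec{\hat\psi})$ is negligible on $K$.*

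*Proof.* Write $\vec\psi=\hat X\operatorname{diag}(1,e^{2\theta})v$. Then $v(P)=(1,0)^T$ and
$$dv=\big(\operatorname{diag}(0,-2)\,d\theta+\mathcal E\big)v,$$
with $\mathcal E$ negligible. Along segments issuing from $P$, the diagonal part has a bounded propagator. Gronwall's inequality gives the claim. ∎

For each large $z$, take $\psi(z)$ from a minimizing corner of $K$, and let $\mu^\pm=\psi_x(\pm z)/\psi(\pm z)$. For a solution $\chi$ of (2) with $m=\chi_x/\chi$, the function
$$q=\frac{m-\mu^+}{\mu^--m}$$
is a constant multiple of $\psi(-z)/\psi(z)$. Hence, for $P,Q\in K$,
$$|q(Q)|\le2|q(P)|\,e^{2\operatorname{Re}(\theta(P)-\theta(Q))}.\tag{3}$$

For large $\lambda\in\mathbb C_+$ we have $\operatorname{Im}\mu^-\le-\frac12\operatorname{Im}z$. Away from the real $z$-axis this follows from $\mu^-=-z+O(1/z)$. Near that axis the corner is fixed, so $\mu^-$ is holomorphic and real on the axis, and Cauchy's estimate gives it.

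If $\operatorname{Im}m\ge0$ throughout $K$, it follows that $|q|\le C|z|/\operatorname{Im}z\le C|\lambda|/\operatorname{Im}\lambda$ on $K$. Then (3) gives
$$|q(Q)|\le\frac{C|\lambda|}{\operatorname{Im}\lambda}\exp\Big(-2\big(\operatorname{Re}\theta(Q)-\min_K\operatorname{Re}\theta\big)\Big).\tag{4}$$
At distance $d$ from $\partial K$, the exponent is at most $-2d(|\operatorname{Re}z|+4|\operatorname{Re}z^3|)$. Therefore, locally uniformly inside $K$,
$$q=O(e^{-c|z|})\ \text{ for }\operatorname{Im}\lambda\ge\tfrac18,\qquad q=O(e^{-c|z|^3})\ \text{ for }\lambda\in i\mathbb R_+.\tag{5}$$
In particular, $m_+-\hat\mu$ is negligible for $\operatorname{Im}\lambda\ge\frac18$.

**Lemma 2.** *Every regular solution has a Weyl pair. If solutions with Weyl pairs converge locally uniformly in $\Omega$ to a solution $u$, a subsequence of the pairs converges to a Weyl pair of $u$.*

*Proof.* For regular $u$ and $\lambda\in\mathbb C_+$, take at $t=0$ the solutions $\chi_\pm$ that are square integrable at $\pm\infty$ [16]. The $t$-system for $\vec\chi$ has coefficients bounded in $x$, so square integrability persists. The identity
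$$\partial_x\operatorname{Im}(\chi_x\bar\chi)=-\operatorname{Im}\lambda\,|\chi|^2\tag{6}$$
gives the required signs.

For the second claim, we first show that $\Phi$ is continuous under locally uniform convergence of $u$. This is clear for transport in $x$. For a test function $\zeta(x)$,
$$\frac d{dt}\int\zeta\chi\,dx=\int\big(\zeta(3u-4\lambda)\chi_x+\zeta'u\chi\big)\,dx.$$
Apply this to $\zeta$ and $\zeta'$, where $\zeta$ is a narrow bump of integral one near $x=0$. The vector $\int\zeta\vec\chi\,dx$ determines $\vec\chi(0,t)$, and it obeys a linear equation whose coefficients are continuous in $u\in C^0$. This proves the continuity.

By Montel's theorem, a subsequence of the pairs converges at the origin, possibly to a constant or to $\infty$. It then converges everywhere, and the limit satisfies $\pm\operatorname{Im}(\chi_{\pm,x}\bar\chi_\pm)\ge0$. By (6), the inequalities are strict. ∎

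**Lemma 3.** *Let $u,\tilde u$ have Weyl pairs $m_\pm,\tilde m_\pm$. Let $R(x,t,\lambda)$ be a matrix polynomial in $(\lambda-\lambda_0)^{-1}$, with $\lambda_0$ real, that is lower triangular with unit diagonal at $\lambda=\infty$. If $R$ maps solutions of (2) for $u$ to solutions for $\tilde u$, then $\tilde m_\pm=R\cdot m_\pm$. In particular, a Weyl pair is unique.*

*Proof.* On the imaginary axis, $R\cdot m_+=z+O(1)$ locally uniformly. Thus (5) applies to both $R\cdot m_+$ and $\tilde m_+$, and their difference is $O(e^{-c|\lambda|^{3/2}})$. If $R$ has degree $k$, the function
$$\Big(\frac{\lambda-\lambda_0}{\lambda+i}\Big)^k\,\frac{\tilde m_+(R_{11}+R_{12}m_+)-R_{21}-R_{22}m_+}{(\tilde m_++i)(m_++i)}$$
is bounded and holomorphic in $\mathbb C_+$. It decays faster than any exponential along the imaginary axis, so it vanishes by the Phragmén–Lindelöf principle. ∎

The next proof adapts Bennewitz's argument for the Borg–Marchenko theorem [17].

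**Theorem 1.** *Two solutions on $\Omega$ whose Weyl pairs agree at one point are equal. In particular, two locally uniform limits of regular solutions that agree on an open set agree on $\Omega$.*

*Proof.* Take the point as origin and normalize $\chi_\pm=\tilde\chi_\pm=1$ there. Then
$$A=\tilde\Phi\Phi^{-1}=[\vec{\tilde\chi}_+,\vec{\tilde\chi}_-]\,[\vec\chi_+,\vec\chi_-]^{-1}.$$
By (5), along each ray in $\mathbb C_+$ both pairs satisfy
$$\chi_\pm=e^{\pm\theta}(1+O(1/z)),\qquad \chi_{\pm,x}=\pm ze^{\pm\theta}(1+O(1/z)).$$
So $A_{11}\to1$ and $A_{12}\to0$ along these rays, and by reality along all nonreal rays. These functions are entire of finite order, hence $A_{11}=1$ and $A_{12}=0$. The first rows of $\Phi$ and $\tilde\Phi$ coincide, which gives $u=\tilde u$.

The last assertion follows from Lemmas 2 and 3, applied on a small rectangle where the solutions agree. ∎

## 3. Localization of the nonlocal symmetry and its iteration

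Let $\phi\not\equiv0$ be a real solution of (2) at a real value $\lambda_0$, and introduce $f$ by
$$f_x=\phi^2,\qquad f_t=-(2u+8\lambda_0)\phi^2-4\phi_x^2.$$
Up to rescaling $f$ and $\epsilon$, the finite transformation of [1, Theorem 1] is
$$\tilde u=u+2(\ln|\tau|)_{xx},\qquad \tilde\phi=\phi/\tau,\qquad \tilde f=f/\tau,\qquad \tau=1+\epsilon f.\tag{7}$$
We call (7) a **step** if $\epsilon\ne0$ and $\tau$ has no zero in $\Omega$. It is **pole-free** if $\tau$ has no zero on the whole strip.

Transformation (7) is the binary Darboux, or double commutation, transformation [18,19]. It acts on solutions of (2) by
$$\tilde\chi=\chi-\frac{\epsilon\phi}{\tau}\,\frac{\chi\phi_x-\chi_x\phi}{\lambda-\lambda_0}.\tag{8}$$
The last fraction has $x$-derivative $\chi\phi$. Differentiating (8) therefore shows that $\vec{\tilde\chi}=R\vec\chi$ with $R$ as in Lemma 3, and that
$$\tilde\chi\tilde\phi_x-\tilde\chi_x\tilde\phi=(\chi\phi_x-\chi_x\phi)/\tau.$$

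Place the origin where $\phi\ne0$, and normalize $\phi=1$, $f=0$ there. This only changes $\epsilon$ and multiplies $\tau$ by a constant. With $\alpha=\phi_x/\phi$ and $\tilde\alpha=\tilde\phi_x/\tilde\phi$, we obtain at the origin
$$\frac1{\tilde\alpha-R\cdot m}=\frac1{\alpha-m}+\frac{\epsilon}{\lambda_0-\lambda}.\tag{9}$$
Let $a_\pm$ be the masses at $\lambda_0$ of the Herglotz functions $\pm1/(\alpha-m_\pm)$. By (9), a step changes them to $a_\pm\pm\epsilon$, as in [19]. Thus $\pm R\cdot m_\pm$ are both Herglotz exactly when
$$-a_+\le\epsilon\le a_-.\tag{10}$$

For regular $u$, Weyl–Titchmarsh theory [16] gives $a_\pm=\big|\int_0^{\pm\infty}\phi^2dx\big|^{-1}$. So (10) says that $\tau=1+\epsilon\int_0^x\phi^2dx$ has no zero on the line $t=0$.

A pole-free step preserves regularity. Indeed, $\tau$ is monotone in $x$, so $|\tau(x)|$ is at least $|\epsilon|\int\phi^2$ over one of the intervals $[x-1,x]$ and $[x,x+1]$. Since $u$ is bounded, this integral dominates $\phi^2+\phi_x^2$ at $x$. Hence the first four $x$-derivatives of $\ln|\tau|$ are bounded.

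Now repeat (7) at the same $\lambda_0$. If a step uses a multiple of the preceding $\tilde\phi$, the product of the two functions $\tau$ is a linear combination of $1$ and $f$. The two steps then merge or cancel. Every chain of steps can therefore be shortened to a **reduced** chain, in which this never happens.

**Theorem 2.** *Let $u^0\to u^1\to\dots\to u^k$ be a reduced chain of steps at $\lambda_0$, with $u^0$ regular. Then $u^k$ is a locally uniform limit on $\Omega$ of regular solutions if and only if every step is pole-free. In that case $u^k$ is itself regular.*

*Proof.* Sufficiency was just shown. For necessity, fix any $t\in I$ and a point of $\Omega$ at that time where no $\phi_j$ vanishes. Put $m^j=R_j\cdots R_1\cdot m_+$ there. By Lemmas 2 and 3, $m^k$ is Herglotz.

Suppose that some $m^j$ is not Herglotz, and take the first such $j$. Then (9) has a negative mass at $\lambda_0$, so $m^j(\lambda_0+is)\to\tilde\alpha_j$ as $s\downarrow0$.

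The chain is reduced, so $\alpha_{j+1}\ne\tilde\alpha_j$, and $1/(\alpha_{j+1}-m^j)$ has a finite limit. By (9),
$$\frac1{\tilde\alpha_{j+1}-m^{j+1}}=\frac{\epsilon_{j+1}}{\lambda_0-\lambda}+O(1),\qquad\lambda=\lambda_0+is.$$
If this function were Herglotz, removing its mass at $\lambda_0$ would show that $m^j$ is Herglotz. Hence $m^{j+1}$ is not Herglotz, and it tends to $\tilde\alpha_{j+1}$. By induction $m^k$ is not Herglotz, a contradiction.

The same argument applies to $-m_-$. So the first step satisfies (10) for every $t$. It is pole-free, and $u^1$ is regular. Repeating this for $u^1,u^2,\dots$ completes the proof. ∎

As an example, take $u=0$, $G=1$ and $\lambda_0=0$. In the original variables, the solution obtained in [1] is
$$u=-\frac2{(x+t+c)^2}.$$
For this seed every $\phi$ is affine in $x$, so $a_\pm=0$. Consequently, no nonzero solution obtained by repeating the transformation is a limit of regular solutions on any open set, however distant its poles are.

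**Remark 1.** Let $\Omega$ be bounded, and consider the solutions smooth on $\bar\Omega$, with the $C^\infty$ topology. Those with a Weyl pair form a closed set, by Lemma 2. For such a solution, $a_\pm>0$ forces $m_\pm(\lambda_0+is)\to\alpha$, so $a_+=a_-=0$ for all but at most two values of $\alpha$. For any other $\alpha$ and small $\epsilon\ne0$, (10) and Lemma 3 show that $\tilde u$ has no Weyl pair. Since $\tilde u\to u$ as $\epsilon\to0$, the set is nowhere dense.

## 4. Approximation by exact solutions

Suppose that $u$ has a Weyl pair. We approximate it by multi-solitons on constant backgrounds, by cutting off its spectral data outside an interval $[-r,\Lambda]$. Time evolution amplifies errors near $-r$ exponentially, so the two ends are treated differently.

Fix an integer $\ell\ge1$ and a rectangle $K=[x_0,x_1]\times[t_0,t_1]\subset\Omega$ with the origin in its interior. Enlarge $K$ by $d>0$ on each side within $\Omega$, and define $\mu^\pm$ and $q$ on the enlarged rectangle. Put
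$$T=t_1-t_0,\qquad P=(x_1,t_0),\qquad m=m_+(P,\cdot),$$
and let $\rho$ be the measure of $m$.

We choose $n$ large, then $r$, and then $\Lambda$. Let $D$ be the disc with diameter $[-r,\Lambda]$ and $\Gamma$ its boundary. Their upper halves are $D_+$ and $\Gamma_+$. Constants do not depend on $r$ or $\Lambda$.

### 4.1. Cutting off the spectral data

Set $\delta=\exp(-(8T+d)r^{3/2})$. For $|\lambda+r|\le2$, the exponent in (4) at $P$ is $-8(T+d)r^{3/2}+O(r^{1/2})$. We use (4) where it gives $|q|\le\frac12$, and $|m|\le Cr^2/\operatorname{Im}\lambda$ elsewhere. After reflection in the real axis, this yields
$$|m-\mu^+|\le\delta/(\operatorname{Im}\lambda)^2,\qquad|\lambda+r|\le2.\tag{11}$$
In this disc $\mu^+$ is holomorphic and real on the axis. Integrating $(4-(\lambda+r)^2)^2(m-\mu^+)$ around its boundary gives $\rho([-r-1,-r+1])\le C\delta$.

Define
$$h(\lambda)=\int_{|E+r|\le1}\Big(\frac{E+2r}{\lambda+2r}\Big)^n\frac{d\rho(E)}{E-\lambda}.$$
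For $\operatorname{Re}\lambda\ge-r-1$ and $\operatorname{Im}\lambda\ge\frac18$, the function $h$ is both $O(\delta)$ and negligible. Moreover, $m-h$ is holomorphic for $|\lambda+r|<1$. The maximum principle, applied to $(\frac9{16}-(\lambda+r)^2)^2(m-h-\mu^+)$, gives
$$|m-h-\mu^+|\le C\delta,\qquad|\lambda+r|\le\tfrac12.\tag{12}$$

For the other end, choose real $b_j$ such that
$$\nu=z+\sum_{j=1}^nb_j(z-B)^{-j}=\hat\mu(P)+O(z^{-n-1}).$$
Then $b_j=O(B^{j-1})$, so $\partial_z\nu=1+O(B^{-2})$ for $\operatorname{Re}z\le0$. For a large fixed $B$, it follows that $\operatorname{Im}\nu\ge\frac12\operatorname{Im}z$.

At $\lambda=\Lambda$, let $\psi_0$ solve (2) with the Cauchy data of $\hat\psi(i\sqrt\Lambda)$ at the origin. Lemma 1 applies because $\operatorname{Re}\theta=0$. Add to $\nu$ a term $c_0+c_1z$, with real coefficients, so that $\nu=\psi_{0x}/\psi_0$ at $P$ when $\lambda=\Lambda$. This term is negligible on $\Gamma$ and preserves $\operatorname{Im}\nu\ge0$. Now put
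$$m^*=p\,(m-h)+(1-p)\nu,\qquad p(\lambda)=\Big(\frac{\Lambda-\lambda}{\Lambda+r}\Big)^n.\tag{13}$$
Let $\chi_+^*$ solve (2) with logarithmic derivative $m^*$ at $P$ and value $(1+c_2+c_3z)\hat\psi(P)$ there. The real constants $c_2,c_3$ are chosen so that $\chi_+^*=\psi_0$ at $\lambda=\Lambda$, and this correction is also negligible.

We claim that **$e^{-\theta}(\vec\chi_+^{\,*}-\vec{\hat\psi})$ is negligible on $K\times\Gamma_+$, with $\ell$ derivatives in $(x,t)$ and one in $\lambda$.**

It suffices to prove that $g=\chi^*_{+,x}/\chi_+^*-\hat\mu$ and $\partial_\lambda g$ are negligible on $K$. Indeed, up to negligible terms,
$$d\ln(\chi_+^*/\hat\psi)=g\,dx+(2u-4\lambda)g\,dt,$$
and (2) supplies the derivatives in $x$ and $t$.

**Case 1:** $0\le\arg\lambda\le2\pi/3$.

At $P$ we have $g=p(m-h-\hat\mu)+(1-p)(\nu-\hat\mu)$. For $\operatorname{Im}\lambda\ge\frac14$, this and its derivative are negligible by (5), the bound on $h$, and Cauchy's estimate. On the remaining arc, $|\Lambda-\lambda|\le2\operatorname{Im}\lambda$. There the zero of $p$ compensates the bound $|m|+|m'|\operatorname{Im}\lambda\le C\Lambda^2/\operatorname{Im}\lambda$, leaving $O(\Lambda^{2-n})$.

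In this sector $P$ minimizes $\operatorname{Re}\theta$ on $K$. It does so up to a constant if $z$ is moved by $|z|^{-2}$. By (3), for such $z$ and $|g(P)|\le1$, the holomorphic map $(z,g(P))\mapsto g(Q)$ is bounded by $C|g(P)|$ plus a negligible term. The chain rule and Cauchy's estimate give the claim at every $Q\in K$.

**Case 2:** $2\pi/3\le\arg\lambda\le\pi$.

Here $r\le|\lambda|\le2r$. For $0\le\varphi\le\pi/3$ we have $\cos(3\varphi/2)\le\cos^{3/2}\varphi$. Thus $-\operatorname{Re}z^3\le(r+1)^{3/2}$ when $\operatorname{Re}\lambda\ge-r-1$. The factor in (3), from $P$ to any point of $K$, is therefore at most $2\exp(8T(r+1)^{3/2})$. Its product with $\delta$ is exponentially small.

For fixed $r$, $p\to1$ as $\Lambda\to\infty$. So we can take $\Lambda$ large enough that $|m^*-(m-h)|\le\delta$ within distance $\frac18$ of this arc. Let $q^*$ correspond to $\chi_+^*$.

- If $|\lambda+r|\le\frac12$, then $q^*(P)=O(\delta)$ by (12).
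- If $\operatorname{Im}\lambda\ge\frac18$, then $q^*(P)-q(P)=O(\delta)$, and $q^*-q$ also obeys (3).

Together with (5), this makes $g$ negligible on $K$ throughout that neighborhood of the arc. Cauchy's estimate controls $\partial_\lambda g$, and the claim is proved.

### 4.2. The new solution

Construct $\chi_-^*$ from $m_-$ by reflection. It is close to $\hat\psi(-z)$ and equals $\bar\psi_0$ at $\lambda=\Lambda$. On $\Gamma_+$ set
$$X=[\vec\chi_+^{\,*},\vec\chi_-^{\,*}],\qquad J=\hat XX^{-1},$$
and extend both to $\Gamma$ by conjugation. The matrix $J$ is real at $-r$ and at $\Lambda$, so its extension is continuous.

The exponentials cancel in $J$, and $|\lambda|\ge r$ on $\Gamma$. By the claim, $J-I$ has norm $O(1/r)$ in $C^\ell(K;H^1(\Gamma)\cap L^1(\Gamma))$, with respect to arc length.

We use the small-norm method [20]. Let $\mathcal P$ be the Cauchy projection onto functions holomorphic outside $D$ and vanishing at infinity. It has norm one on $H^1(\Gamma)$. The algebra and $L^\infty$ embedding constants of $H^1(\Gamma)$ are uniform for large circles. Hence
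$$Y=I-\mathcal P\big(Y(J-I)\big)\tag{14}$$
has a unique solution, smooth in $(x,t)$.

The matrix $Y$ is holomorphic outside $D$, and $Z=YJ$ extends holomorphically into $D$. Both are $I+O(1/r)$ uniformly and are real on the real axis. Write $Y_{12}=y/\lambda+O(\lambda^{-2})$. Differentiating (14) and using the $L^1$ bound gives $\|y\|_{C^\ell(K)}=O(1/r)$. Put
$$\tilde u=u+2y_x,\qquad\|\tilde u-u\|_{C^{\ell-1}(K)}=O(1/r).\tag{15}$$

The usual dressing argument [21] shows that $\tilde u$ is a solution. Write $X=\Phi X_0(\lambda)$. Consider functions $\Xi(x,t,z)$, holomorphic for $-z^2\notin\bar D$ with $H^1$ boundary values, such that:

- $e^{-\theta}\Xi$ has at most a pole at infinity;
- the row $(\Xi(z),\Xi(-z))X_0^{-1}$ extends holomorphically from $\Gamma$ into $D$.

This class is closed under $\partial_x$, $\partial_t$, and multiplication by $\lambda$ or by functions of $(x,t)$. It contains both entries $\tilde\chi,\eta$ of $Y\vec{\hat\psi}$.

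If a member is $e^\theta O(1/z)$, then $(\Xi(z),\Xi(-z))\hat X^{-1}$ solves the homogeneous form of (14), so $\Xi=0$. Since $\tilde\chi=e^\theta(1+(w_1-y)/z+\cdots)$, this applies successively to
$$\tilde\chi_x-\eta+y\tilde\chi,\qquad\tilde\chi_{xx}+(\tilde u+\lambda)\tilde\chi,\qquad\tilde\chi_t-(2\tilde u-4\lambda)\tilde\chi_x+\tilde u_x\tilde\chi.$$
Thus $\tilde\chi$ solves (2) for $\tilde u$, and $\tilde u$ solves (1).

Next we show that $\tilde u$ has a Weyl pair. Let $\tilde m_\pm=\tilde\chi_x(\pm z)/\tilde\chi(\pm z)$. At $P$, the function $\tilde m_++y$ equals $Y\cdot\hat\mu$ outside $D$ and continues as $Z\cdot m^*$ in $D_+$.

On the diameter, $0\le p\le1$. The function $p(m-h)$ differs from
$$\int_{(-r+1,\Lambda]}\frac{p(E)\,d\rho(E)}{E-\lambda}$$
by a bounded holomorphic function in $D$ that is real on the diameter. So $\operatorname{Im}m^*$ is bounded below in $D_+$ and has nonnegative lower limits on the diameter. On $\Gamma_+$ we have $\operatorname{Im}m^*\ge-\frac14$ by the claim. The minimum principle extends this bound to $D_+$. Outside $D$ we have $\operatorname{Im}\hat\mu\ge0$.

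Since $Y$ and $Z$ are close to $I$, the Cayley transform
$$S=\frac{\tilde m_++y-i}{\tilde m_++y+i}$$
is bounded and holomorphic on both sides of $\Gamma_+$, and continuous across it. On the real axis $Y$ and $Z$ are real with positive determinant, so $|S|\le1$ almost everywhere there. Hence $|S|\le1$ in $\mathbb C_+$, and $\tilde m_+$ is Herglotz at $P$.

This property spreads over $K$. Outside a fixed large disc, $\tilde m_+=z+O(1/z)$ is holomorphic in $z$ and real for real $z$, so its imaginary part is positive on all of $K$. Inside that disc, the transfer matrix between nearby points is close to $I$ and real on the axis. The same Cayley transform argument reaches every point of $K$ in finitely many moves. By reflection, $\tilde m_\pm$ is a Weyl pair in the interior of $K$.

### 4.3. Passage to multi-solitons

Work at the origin and put $\kappa^2=\Lambda-\lambda$. Define $F(\kappa)$ as $\tilde m_+(\lambda)$ in the second quadrant and as $\overline{\tilde m_-(\bar\lambda)}$ in the first. Both continue $\tilde\chi_x/\tilde\chi$, so they join across the imaginary axis.

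The result is a Herglotz function of $\kappa$. Near infinity it is holomorphic, real on the axis, and equal to $\kappa+O(1/\kappa)$. This gives Marchenko's representation [9]:
$$\tilde m_\pm=F(\pm\kappa),\qquad F(\kappa)=\kappa+\int\frac{d\omega(\xi)}{\xi-\kappa},\tag{16}$$
where $\omega$ is a finite positive measure with compact support.

We recall why finite sums in (16) give multi-solitons. Let $\omega=\sum_{j=1}^k\omega_j\delta_{\xi_j}$, with $\omega_j>0$ and $0<\xi_1^2<\dots<\xi_k^2$. The equation $F(\kappa)=F(-\kappa)$ has $k$ positive roots $\kappa_j$, and
$$\xi_1^2<\kappa_1^2<\xi_2^2<\dots<\xi_k^2<\kappa_k^2\le\xi_k^2+\omega(\mathbb R).$$
Set
$$\Pi_0(\kappa)=\prod_j(\kappa-\xi_j),\qquad\gamma_j=\frac{\Pi_0(\kappa_j)}{\Pi_0(-\kappa_j)},\qquad\vartheta(\kappa)=\kappa x+(4\kappa^3-6\Lambda\kappa)t,$$
and $f_j=e^{\vartheta(\kappa_j)}-\gamma_je^{-\vartheta(\kappa_j)}$. The sign of $\gamma_j$ is $(-1)^j$, so the $f_j$ are alternately of cosh and sinh type. Their Wronskian has no zeros, and
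$$-\Lambda+2\partial_x^2\ln|\operatorname{Wr}(f_1,\dots,f_k)|\tag{17}$$
is a regular $k$-soliton solution [18]. It arises from the seed $u=-\Lambda$ by $k$ pole-free steps (7), at the values $\lambda_0=\Lambda-\kappa_j^2$ [18,19].

Its Weyl solutions are $\Pi(x,t,\pm\kappa)e^{\pm\vartheta}$. Here $\Pi$ is the monic polynomial of degree $k$ determined by
$$\Pi(\kappa_j)e^{\vartheta(\kappa_j)}=\gamma_j\Pi(-\kappa_j)e^{-\vartheta(\kappa_j)},\qquad j=1,\dots,k.$$
At the origin, $\Pi=\Pi_0$. The polynomials $\kappa\Pi+\Pi_x$ and $F\Pi_0$ satisfy these same $k$ conditions there, and differ by a polynomial of degree less than $k$. They therefore coincide, and (17) has Weyl pair $F(\pm\kappa)$.

Approximate the measure in (16) weakly by such finite sums, with bounded supports and masses. The numbers $\kappa_j$ then stay bounded. By Lundina's theorem [8,9], each $x$-derivative of the soliton term in (17) is bounded by a constant depending only on its order and on $\max_j\kappa_j$. Equation (1) then bounds the $t$-derivatives.

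A subsequence therefore converges in $C^\infty_{\rm loc}$. By Lemma 2, its limit has Weyl pair (16) at the origin. By Theorem 1, the limit equals $\tilde u$ on $K$.

Since $K$ and $\ell$ were arbitrary and $r$ can be taken arbitrarily large, (15) proves the implication (c)⇒(a) below. The implication (a)⇒(b) is immediate, and (b)⇒(c) is Lemma 2.

**Theorem 3.** *For a real smooth solution $u$ of (1) on $\Omega$, the following are equivalent.*

- *(a) $u$ is a $C^\infty_{\rm loc}$ limit of the multi-solitons (17), which are obtained from constant seeds by finitely many pole-free steps (7).*
- *(b) $u$ is a locally uniform limit of regular solutions.*
- *(c) $u$ has a Weyl pair.*

*Such a solution is determined by its restriction to any nonempty open set. For bounded $\Omega$, these solutions form a closed nowhere dense subset of the solutions smooth on $\bar\Omega$.*

The last two assertions are Theorem 1 and Remark 1.

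## 5. Summary and discussion

Theorem 3 gives the exact range of the pole-free nonlocal symmetry method for (1). Constant seeds already suffice to approximate every regular solution with all derivatives, including the regular soliton–cnoidal waves. Starting from other regular seeds, or adding any other method that produces regular solutions, does not enlarge the closure.

The obstruction is the positivity of the Weyl pair. It cannot be seen at one instant, because any smooth function on a compact interval extends to Schwartz initial data. Over any time interval, however short, it detects a pole at any distance, as Theorem 2 shows.

Theorem 2 concerns a single spectral value, as does the transformation in [1]. Chains that mix several values and pass through singular solutions are not treated here, and we give no bound on the number of solitons needed for a prescribed accuracy.
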